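\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ind}{\mathbf{I}}
\newcommand{\hi}{\mathsf{H}}
\newcommand{\lo}{\mathsf{L}}
\newcommand{\AP}{\Pi_{\mathsf{AP}}}
\newcommand{\SM}{\Pi_{\mathsf{SM}}}
\newcommand{\mfi}{m_{\mathsf{fi}}}
\newcommand{\bx}{\bar x}
\newcommand{\bp}{\bar\pi}
\newcommand{\bU}{\bar U}

\title{Threshold Signaling for Congested Social Services:\\ An Exact Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the provider of a congested social service loses nothing by announcing only whether the queue is above or below a threshold. Anunrojwong, Iyer, and Manshadi proved that Pareto-efficient signaling has this form if demand does not exceed capacity and the waiting cost of low-need users is concave. We drop both hypotheses and give a necessary and sufficient condition, valid for arbitrary strictly decreasing utilities and any total demand. Two sharp conditions on waiting costs follow. The first identifies, for given arrival rates, the low-need costs under which thresholds are efficient whatever the high-need costs are. The second says that thresholds are efficient at all arrival rates and service values exactly when the incremental low-need cost is log-concave and the high-need cost is a convex function of the low-need cost. Without some condition no structure survives: any finite set of queue lengths containing zero can be the set on which the unique efficient mechanism recommends joining. We also find the exact worst-case loss to low-need users from using thresholds, and we prove threshold theorems for many servers and for abandonment.
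\end{abstract}

\section{Introduction}

A social service that can neither charge its users nor turn them away can still decide what to tell them about the wait. \citet{AIM}, henceforth AIM, study this decision in a queue shared by high-need users, who always join, and low-need users, who have an outside option. Their main structural result (AIM, Theorem~1) is that every Pareto-efficient signaling mechanism asks low-need users to join below a threshold and to leave above it. The result has two hypotheses: total demand is at most capacity, and each additional user ahead in the queue costs a low-need user no more than the previous one did. What is true without them?

\subsection{Motivating Examples}

Both hypotheses exclude natural cases. Diverting low-need users matters most when demand exceeds capacity. Waiting costs are convex when a condition worsens with delay or a deadline approaches.

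The conclusion can fail in such cases. Suppose that all users are low-need and that the arrival and service rates equal one. Let the utility of joining behind $0,1,2,3$ users be $20,2,1,-18$. The best threshold mechanism that users obey admits them at lengths $0$ and $1$, and with probability $1/19$ at length $2$. Its welfare is $419/58\approx7.2$.

Now recommend joining with probabilities $1,\frac1{10},1,0$ at these four lengths. The steady state is proportional to $(1,1,\frac1{10},\frac1{10})$. A user asked to leave is willing to do so, because $\frac9{10}\cdot2-\frac1{10}\cdot18=0$. Welfare rises to $203/22\approx9.2$. By letting the queue become long on rare occasions, the provider can send users away when it is short.

\subsection{Overview of Our Work}

Our main result (Theorem~\ref{thm:exact}) determines exactly when this device is useless. For each queue length and each user type we define an explicit index. It measures the credibility that admitting a user at that length adds to the ``leave'' signal, per unit of harm to that type. Thresholds dominate all other mechanisms if and only if the indices below the smallest obedient threshold dominate those above it.

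Theorem~\ref{thm:sharp} turns this criterion into two necessary and sufficient conditions on waiting costs. The first strictly extends Theorem~1 of AIM and cannot be weakened. The second covers every load. For example, if both types pay $cT^\alpha$ for a sojourn of length $T$, then thresholds are efficient at all arrival rates and service values if and only if $\alpha\ge1$. The earlier theorem covers $\alpha\le1$ without overload.

When the criterion fails, the efficient mechanism can be essentially arbitrary (Theorem~\ref{thm:any}). The fraction of optimal low-need welfare that thresholds guarantee has a closed form, and it is zero once demand reaches capacity (Theorem~\ref{thm:price}). In contrast, the comparison with full information and the attainment of the first-best need neither hypothesis (Proposition~\ref{prop:bench} and Theorem~\ref{thm:fb}). Theorem~\ref{thm:ext} treats many servers and abandonment.

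\subsection{Managerial Insights}

Overload and convex costs are not in themselves reasons to give up a two-level dashboard. It remains efficient at any load when the two groups share a linear, quadratic or exponential waiting cost. The difficult cases have long waits that deter low-need users much more than they harm others, or costs that rise, flatten and rise again.

\subsection{Related Work}

\textit{Information Design:} We work in the persuasion framework of \citet{KG}. The linear program over steady-state distributions is due to \citet{LI}, who prove that thresholds maximize revenue. The model, the benchmarks and the observation that the ``leave'' constraint is the obstacle are due to AIM. Non-threshold signals are known to arise for other reasons. AIM find numerical examples when both types can be persuaded, and \citet{AIL} find interleaved ``join'' signals for risk-conscious customers. Our examples have one persuadable type, which maximizes expected utility.

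\textit{Strategic Behavior and Control in Queues:} Threshold admission goes back to \citet{Naor}; see \citet{Stidham} for a survey. \citet{CT} prove that cutoff policies are optimal for identical agents with linear costs and general service rates; see also \citet{Che}. In their main model the designer can refuse entry, so no one has to be persuaded to leave. Our indices are ratios of marginal effects in a linear program, in the spirit of \citet{NM}. The proof of Theorem~\ref{thm:ext} uses the sign-change method of \citet{KN}.

\section{Model}\label{sec:model}

A single exponential server of rate one serves an unobservable first-come-first-served queue. High-need ($\hi$) and low-need ($\lo$) users arrive in independent Poisson streams of rates $\lambda_\hi\in[0,1)$ and $\lambda_\lo>0$. We place no bound on $\lambda=\lambda_\lo+\lambda_\hi$. A type-$i$ user who joins behind $n$ others receives $u_i(n)$. High-need users always join. A low-need user may leave and receive zero.

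\begin{assumption}[Waiting is costly]\label{as}
Each $u_i$ is strictly decreasing and satisfies $\sum_n\lambda_\hi^n|u_i(n)|<\infty$. Further, $u_\lo(0)>0>\lim_n u_\lo(n)$.
\end{assumption}

The summability condition says that expected utilities are finite when only high-need users join. An \emph{instance} consists of arrival rates and utilities satisfying Assumption~\ref{as}. We write $d_i(n)=u_i(n)-u_i(n+1)>0$ for the incremental waiting cost, and we set $u_\lo(-1)=0$.

A policy asks a low-need user who finds $n$ others to join with probability $p_n$. We identify it with its steady-state distribution $\pi$, which satisfies $\pi_{n+1}=(\lambda_\hi+\lambda_\lo p_n)\pi_n$. Let $N$ denote the queue length. The set $\AP$ of \emph{admission policies} consists of the distributions with $\lambda_\hi\pi_n\le\pi_{n+1}\le\lambda\pi_n$ for which both $U_i(\pi)=\E_\pi[u_i(N)]$ are finite. The welfare of the two types is
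\[
W_\hi(\pi)=\lambda_\hi U_\hi(\pi),\qquad
W_\lo(\pi)=\lambda_\lo\sum_n\pi_np_nu_\lo(n)=\E_\pi[u_\lo(N-1)-\lambda_\hi u_\lo(N)].
\]
As in \citet{LI} and AIM, the set $\SM$ of \emph{signaling mechanisms} consists of the $\pi\in\AP$ that are \emph{obedient}. This means that users accept the recommendation to join, $W_\lo(\pi)\ge0$, and the recommendation to leave:
\begin{equation}\tag{\textsf{LEAVE}}
L(\pi)=\lambda_\lo\sum_n\pi_n(1-p_n)u_\lo(n)=\E_\pi[\lambda u_\lo(N)-u_\lo(N-1)]\le0 .
\end{equation}
Note that
\begin{equation}\label{eq:sum}
W_\lo(\pi)+L(\pi)=\lambda_\lo U_\lo(\pi).
\end{equation}
One policy \emph{dominates} another if it gives both types at least as much welfare and one type more. A policy is \emph{Pareto-efficient} within a class if no member of the class dominates it.

The \emph{threshold} $x\in[0,\infty)$ is the policy $\pi^x$ with $p_n=\min\{1,(x-n)^+\}$. We allow $x=\infty$ when the always-join policy lies in $\AP$. We write $W_i(x)$ for $W_i(\pi^x)$, and similarly for $U_i$ and $L$. Full information yields the threshold $\mfi=\min\{n:u_\lo(n)<0\}$.

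\begin{definition}[Threshold property]
An instance has the \emph{threshold property} if every signaling mechanism that is not a threshold is dominated by an obedient threshold.
\end{definition}

This property implies the conclusion of AIM that every Pareto-efficient signaling mechanism is a threshold. The two are equivalent whenever each inefficient mechanism is dominated by an efficient one, as holds by compactness if $\sum_n\lambda^n|u_i(n)|<\infty$ for both types. Our formulation remains meaningful in overload, where optima need not be attained.

\section{Structural Characterization}\label{sec:structure}

Two thresholds organize the analysis. Let $v_i(n)=\sum_{j\ge0}\lambda_\hi^ju_i(n+j)$. If $v_\lo(0)\le0$, set $\bx=0$. Otherwise let $m$ be the largest integer with $v_\lo(m)>0$, and set
\[
\bx=m+\frac{v_\lo(m)}{v_\lo(m)-\lambda v_\lo(m+1)} .
\]
Also define
\[
m^*=\min\Big\{n\ge0:\ u_\lo(n)\le\lambda_\lo\sum_{k<n}\lambda^k\big(u_\lo(k)-u_\lo(n)\big)\Big\}.
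\]
The following lemma adapts the structural lemmas of AIM. It shows that $\bx$ is the smallest obedient threshold and that $m^*$ is the best threshold for low-need users. All proofs are in the appendix.

\begin{lemma}[Threshold policies]\label{lem:thr}
\leavevmode
\begin{enumerate}
\item Each $U_i(x)$ is continuous and strictly decreasing.
\item $W_\lo(x)$ is continuous, strictly increasing on $[0,m^*]$ and non-increasing afterwards. Further, $1\le m^*\le\mfi$.
\item $L(x)>0$ for $x<\bx$, and $L(x)<0$ for $\bx<x<\infty$. If $\bx>0$, then $L(\bx)=0$. Further, $\bx<\mfi$, and every threshold in $[\bx,\mfi]$ is obedient.
\end{enumerate}
\end{lemma}

Without incentive constraints, thresholds are always efficient. Thus Theorem~2 of AIM needs neither hypothesis.

\begin{proposition}[Efficient admission policies]\label{prop:ap}
Let $\lambda_\hi>0$. The Pareto-efficient admission policies are exactly the thresholds in $[0,m^*]$, and every other admission policy is dominated by one of them.
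\end{proposition}

For signaling, the difficulty is that a shorter queue can make the recommendation to leave less credible. Suppose that $\lambda_\hi>0$ and $\bx>0$, and write $\bp=\pi^{\bx}$ and $\bU_i=U_i(\bx)$. Admitting more users at length $n$ moves probability to the event $\{N>n\}$. The resulting fall in $L$, per unit of fall in $U_i$, is the \emph{deterrence index}
\begin{equation}\label{eq:index}
I_i(n)=\frac{\E_{\bp}[\,u_\lo(N-1)-\lambda u_\lo(N)\mid N>n\,]}{\bU_i-\E_{\bp}[\,u_i(N)\mid N>n\,]} .
\end{equation}
The denominator is positive. Since $\bx$ and $\bp$ are explicit, so is the index.

\begin{theorem}[Exact criterion for the threshold property]\label{thm:exact}
An instance with $\lambda_\hi>0$ has the threshold property if and only if, for all integers $0\le j<k$ with $j<\bx<k+1$,
\begin{equation}\label{eq:crit}
I_\lo(j)\ge I_\lo(k)\quad\text{and}\quad I_\hi(j)\ge I_\hi(k),\quad\text{with at least one inequality strict.}
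\end{equation}
In that case the Pareto-efficient signaling mechanisms are exactly the thresholds in $[\bx,\max\{\bx,m^*\}]$.
\end{theorem}

The condition is vacuous if $\bx=0$. Without high-need users $\bp$ has finite support, and the criterion takes a different form.

\begin{proposition}[Homogeneous users]\label{prop:hom}
Let $\lambda_\hi=0$, and put $\hat I(n)=L(n)/(U_\lo(n)-U_\lo(\bx))$ for integers $n\neq\bx$. The threshold property holds if and only if $\hat I(j)>\hat I(k)$ for all integers $0\le j<\bx<k$ with $k\ge j+2$.
\end{proposition}

A provider may know the shape of the waiting costs better than it knows the other primitives. The next theorem identifies the shapes that guarantee the threshold property.

\begin{theorem}[Sharp conditions on waiting costs]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Fix $\lambda_\hi\in(0,1)$, $\lambda_\lo>0$ and positive increments $d_\lo$ with $\sum_n\lambda_\hi^nd_\lo(n)<\infty$. Every instance with these data has the threshold property if and only if
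\begin{equation}\label{eq:A}
\lambda_\lo\sum_{j\ge0}\lambda_\hi^j\,d_\lo(n+1+j)\le d_\lo(n)\qquad\text{for all }n\ge0 .
\end{equation}
\item Fix positive increments $d_\lo,d_\hi$ that grow at most exponentially. Every instance with these increments, whatever its arrival rates, has the threshold property if and only if
\begin{equation}\label{eq:B}
\frac{d_\lo(n+1)}{d_\lo(n)}\quad\text{and}\quad\frac{d_\lo(n)}{d_\hi(n)}\quad\text{are non-increasing in }n .
\end{equation}
\end{enumerate}
Both conditions are also sufficient when $\lambda_\hi=0$.
\end{theorem}

Condition~\eqref{eq:A} holds whenever $\lambda d_\lo(n+1)\le d_\lo(n)$ for all $n$, because $\lambda_\lo\sum_j\lambda_\hi^j\lambda^{-j-1}=1$. In particular, it holds under the hypotheses of AIM, namely $\lambda\le1$ and $d_\lo$ non-increasing. Spare capacity can therefore compensate for convex costs, and strong concavity can compensate for overload.

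To illustrate~\eqref{eq:B}, let both types pay $cT^\alpha$ for a sojourn of length $T$, where $c,\alpha>0$. The expected cost of joining behind $n$ users is $c\,\Gamma(n+1+\alpha)/n!$, so
\[
\frac{d_\lo(n+1)}{d_\lo(n)}=\frac{n+1+\alpha}{n+2}.
\]
Hence~\eqref{eq:B} holds exactly when $\alpha\ge1$. For $\alpha<1$ the threshold property holds when $\lambda\le1$ and fails in some overloaded instance.

Without overload, it is enough to impose~\eqref{eq:B} on cumulative costs.

\begin{proposition}[Log-concave costs]\label{prop:lc}
Let $\lambda_\hi>0$ and $\lambda\le1$, and put $c_i(n)=u_i(0)-u_i(n)$. If $c_\lo(n+1)/c_\lo(n)$ and $c_\lo(n)/c_\hi(n)$ are non-increasing on $n\ge1$, then the threshold property holds.
\end{proposition}

One might hope that a weaker structure, such as a bounded number of thresholds, holds in general. It does not, at any load, even when the types have the same utility for the service. Let $\pi^S$ be the policy with $p_n=\ind\{n\in S\}$.

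\begin{theorem}[Arbitrary efficient mechanisms]\label{thm:any}
Fix $\lambda_\hi\in(0,1)$, $\lambda_\lo>0$ and a finite set $S$ of queue lengths with $0\in S$. There is an instance with $u_\lo=u_\hi$ in which $\pi^S$ is obedient and gives both types strictly more welfare than every other signaling mechanism.
\end{theorem}

\section{Mechanism Comparisons}\label{sec:compare}

We first ask how much a provider can lose by using only thresholds.

\begin{theorem}[Information design vs.\ thresholds]\label{thm:price}
Fix $\lambda_\hi\in(0,1)$ and $\lambda_\lo>0$. Over all instances with these arrival rates,
\[
\inf\ \frac{\max\{W_\lo(x):\pi^x\in\SM\}}{\sup\{W_\lo(\pi):\pi\in\SM\}}
=\frac{(1+\lambda_\lo)(1-\lambda)^+}{1-\lambda_\hi}.
\]
\end{theorem}

For $\lambda_\lo=\lambda_\hi=0.45$ the guarantee is about $26\%$. For $\lambda\ge1$ there is none.

We next turn to the two extreme disclosure rules. Under their hypotheses, AIM show that each is either efficient among admission policies or dominated by a signaling mechanism (their Theorems~4 and~5). The dichotomy holds in general for full information, but it can fail for no information.

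\begin{proposition}[Full information and no information]\label{prop:bench}
Let $\lambda_\hi\in(0,1)$.
\begin{enumerate}
\item If $m^*=\mfi$, full information is Pareto-efficient within $\AP$. Otherwise it is dominated by the obedient threshold $\max\{\bx,m^*\}$.
\item If $\lambda>1$, there are convex utilities, with $u_\lo$ linear, for which no information is Pareto-efficient within $\SM$ but not within $\AP$.
\end{enumerate}
\end{proposition}

\section{Achieving First-best}\label{sec:fb}

For $\theta\in[0,1]$, let $W(\pi,\theta)=\theta W_\lo(\pi)+(1-\theta)W_\hi(\pi)$. Signaling \emph{achieves the first-best} at $\theta$ if some obedient policy maximizes $W(\cdot,\theta)$ over $\AP$. Theorem~6 of AIM establishes a cutoff weight under their hypotheses. The cutoff has a closed form, and it does not depend on the threshold property.

\begin{theorem}[Achieving first-best]\label{thm:fb}
Let $\lambda_\hi>0$.
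\begin{enumerate}
\item If $\bx=0$, signaling achieves the first-best at every $\theta$.
\item If $\bx>m^*$, no Pareto-efficient admission policy is obedient.
\item If $0<\bx\le m^*$, let $m=\lceil\bx\rceil$. Signaling achieves the first-best at $\theta$ if and only if
\[
\theta\ge\theta^*=\frac{W_\hi(m-1)-W_\hi(m)}{W_\hi(m-1)-W_\hi(m)+W_\lo(m)-W_\lo(m-1)} .
\]
\end{enumerate}
\end{theorem}

\section{Extensions}\label{sec:ext}

Suppose now that there are $s$ servers, each of rate $1/s$, and that each waiting user abandons at an exogenous rate $\gamma\ge0$. The departure rate is $\mu_n=\min\{n,s\}/s+\gamma(n-s)^+$, and the balance equations become $\mu_{n+1}\pi_{n+1}=(\lambda_\hi+\lambda_\lo p_n)\pi_n$. Welfare and obedience are defined from $\pi_n$ and $p_n$ as before.

A user who finds a free server does not wait. We therefore take $u_i$ to be constant on $\{0,\dots,s-1\}$ and strictly decreasing from $s-1$ on. We keep the sign conditions on $u_\lo$ and the requirement that expected utilities be finite when only high-need users join. We assume $\lambda_\hi<1$ if $\gamma=0$, and $\lambda_\hi>0$ if $s\ge2$.

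\begin{theorem}[Many servers and abandonment]\label{thm:ext}
The threshold property holds at all such arrival rates in each of the following cases.
\begin{enumerate}
\item $\gamma=0$, and the two ratios in~\eqref{eq:B} are non-increasing on $n\ge s-1$.
\item $\gamma>0$, and a type-$i$ user receives $V_i>0$ if served and pays $w_i>0$ per unit of time spent waiting.
\end{enumerate}
\end{theorem}

AIM examine a single-server variant of the second case numerically.

\section{Conclusion}

In the single-server model with one persuadable type, Theorem~\ref{thm:exact} and Proposition~\ref{prop:hom} decide the threshold property for every instance. Theorems~\ref{thm:any} and~\ref{thm:price} show how far it can fail. For many servers and abandonment we have proved sufficient conditions only. We have not treated the case in which both types can be persuaded, where several obedience constraints can bind at once.

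\appendix

\section{Structural Results}

Throughout the appendix we write $a=\lambda_\hi$, $b=\lambda_\lo$, $u=u_\lo$, $v=v_\lo$ and $d=d_\lo$.

\begin{proof}[Proof of Lemma~\ref{lem:thr}]
Let $x=m+p$ with $m$ an integer and $p\in[0,1]$. The weights $\pi^x_n/\pi^x_0$ equal $\lambda^n$ for $n\le m$ and $\lambda^m(a+bp)a^{n-m-1}$ for $n>m$. They are affine in $p$, so $\pi^x$ is a mixture of $\pi^m$ and $\pi^{m+1}$ with continuous coefficients. This gives continuity. Raising $x$ strictly raises $\pi^x$ in the likelihood-ratio order, which gives part~1.

We have $\pi_0^x=1/Z(x)$ and $W_\lo(x)=A(x)/Z(x)$, where
\begin{equation}\label{eq:ZA}
Z(x)=\frac{1+b\sum_{k<m}\lambda^k+bp\lambda^m}{1-a},\qquad
A(x)=b\sum_{k<m}\lambda^ku(k)+bp\lambda^mu(m).
\end{equation}
The derivative of $A/Z$ in $p$ has the sign of $u(m)-b\sum_{k<m}\lambda^k(u(k)-u(m))$. This expression is strictly decreasing in $m$, positive at $0$ and negative at $\mfi$. Part~2 follows. If $\pi^\infty\in\AP$, both parts extend to $x=\infty$ by dominated convergence.

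Using $v(m)=u(m)+av(m+1)$, we get
\[
L(x)=b\pi^x_m\big[(1-p)u(m)+(a+bp)v(m+1)\big]=b\pi^x_m\big[(1-p)v(m)+p\lambda v(m+1)\big].
\]
Since $v$ is strictly decreasing and $v(\mfi)<0$, this gives the signs of $L$ and $\bx<\mfi$. Finally, $W_\lo(x)\ge0$ for $x\le\mfi$, with strict inequality if $x>0$.
\end{proof}

Let $q_n=\pi_{n+1}-a\pi_n$ be the rate at which low-need users join at length $n$. Then $\pi_n=\pi_0a^n+\sum_{k<n}q_ka^{n-1-k}$, and hence
\begin{equation}\label{eq:flow}
\sum_nq_n=1-a-\pi_0,\qquad W_\lo(\pi)=\sum_nq_nu(n),\qquad U_i(\pi)=\pi_0v_i(0)+\sum_nq_nv_i(n+1).
\end{equation}
Put $h(n)=u(n)-bv(n+1)$. By~\eqref{eq:sum} and~\eqref{eq:flow},
\begin{equation}\label{eq:Lflow}
L(\pi)=b\pi_0v(0)-\sum_nq_nh(n).
\end{equation}
Condition~\eqref{eq:A} says exactly that $h$ is non-increasing.

\begin{lemma}[Matching throughput]\label{lem:match}
If $\pi\in\AP$ is not a threshold, there is a finite threshold $y$ with $W_\lo(y)>W_\lo(\pi)$ and $U_i(y)>U_i(\pi)$ for both $i$. Under~\eqref{eq:A}, it also satisfies $L(y)\le L(\pi)$.
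\end{lemma}

\begin{proof}
We have $0<\pi_0\le1-a$, and $\pi_0-(1-\lambda)=\sum_n(\lambda\pi_n-\pi_{n+1})>0$. By~\eqref{eq:ZA}, $1/Z$ takes every value in $((1-\lambda)^+,1-a]$. So we can choose a finite $y$ with $\pi^y_0=\pi_0$.

Let $m=\lfloor y\rfloor$, and let $q^y$ denote the joining rates under $y$. Then $q^y$ and $q$ have the same sum and are not identical. Further, $q^y_n=b\lambda^n\pi_0\ge q_n$ for $n<m$, and $q^y_n=0\le q_n$ for $n>m$. For non-increasing $f$ we obtain
\[
\sum_n(q^y_n-q_n)f(n)=\sum_n(q^y_n-q_n)\big(f(n)-f(m)\big)\ge0,
\]
with strict inequality if $f$ is strictly decreasing. Apply this in~\eqref{eq:flow} and~\eqref{eq:Lflow}.
\end{proof}

In particular, $m^*$ maximizes $W_\lo$ over $\AP$, and every non-threshold policy does strictly worse. When $\bx>0$, equation~\eqref{eq:sum} gives
\begin{equation}\label{eq:bind}
W_\lo(\bx)=b\bU_\lo>0,\qquad bU_\lo(\pi)\le W_\lo(\pi)\quad\text{for all }\pi\in\SM .
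\end{equation}

\begin{lemma}[Welfare and the utility of joining]\label{lem:red}
Suppose $\bx>0$.
\begin{enumerate}
\item If $\bx\le m^*$, every non-threshold $\pi\in\SM$ has $U_\lo(\pi)<\bU_\lo$.
\item If $\bx>m^*$, then $\bx$ maximizes $W_\lo$ over $\SM$ if and only if it maximizes $U_\lo$ over $\SM$. In that case any non-threshold maximizer $\pi$ of $W_\lo$ has $L(\pi)=0$ and $U_\lo(\pi)=\bU_\lo$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, take $y$ from Lemma~\ref{lem:match}. If $U_\lo(\pi)\ge\bU_\lo$, then $y<\bx$. Hence $bU_\lo(\pi)\le W_\lo(\pi)<W_\lo(y)<W_\lo(\bx)=b\bU_\lo$, a contradiction.

In part~2, the ``only if'' direction follows from~\eqref{eq:bind}. For the converse, let $\pi\in\SM$. Since $L(m^*)>0\ge L(\pi)$, some mixture $\tilde\pi$ of $\pi$ and $\pi^{m^*}$ has $L(\tilde\pi)=0$. As $W_\lo(\tilde\pi)\ge W_\lo(\pi)\ge0$, this mixture is obedient. Therefore
\[
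W_\lo(\pi)\le W_\lo(\tilde\pi)=bU_\lo(\tilde\pi)\le b\bU_\lo=W_\lo(\bx).
\]
If $\pi$ is not a threshold and $L(\pi)<0$, the first inequality is strict. This and~\eqref{eq:sum} give the last claim.
\end{proof}

\section{Proofs from Section~\ref{sec:structure}}

\begin{proof}[Proof of Proposition~\ref{prop:ap}]
By Lemma~\ref{lem:match}, every non-threshold policy is dominated by a threshold. By Lemma~\ref{lem:thr}, thresholds above $m^*$ are dominated by $m^*$, and no threshold in $[0,m^*]$ dominates another. The claim follows because domination is transitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $\bx=0$, all thresholds in $[0,m^*]$ are obedient, and the theorem follows from Proposition~\ref{prop:ap}. Assume $\bx>0$.

\emph{Step 1: a decomposition.} Let $\ell(n)=\lambda u(n)-u(n-1)$, so that $\E_{\bp}[\ell(N)]=0$. Define
\[
D(n)=-\sum_{k>n}\bp_k\ell(k),\qquad C_i(n)=\sum_{k>n}\bp_k\big(\bU_i-u_i(k)\big)>0 .
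\]
Then $I_i=D/C_i$. For $n<\bx$ we have $v(n)>0$, so $u(n)>0$. Telescoping gives
\begin{equation}\label{eq:Dpos}
D(n)=\sum_{k\le n}\bp_k\ell(k)=\lambda\bp_nu(n)>0\qquad(n<\bx).
\end{equation}

For $\pi\in\AP$, put
\[
t_n=\frac{\pi_{n+1}}{\bp_{n+1}}-\frac{\pi_n}{\bp_n}=\frac{b\pi_n(p_n-\bar p_n)}{\bp_{n+1}},
\]
where $\bar p_n$ is the joining probability under $\bx$. Thus $t_n<0$ only if $n<\bx$, and $t_n>0$ only if $n+1>\bx$. Substituting $\pi_k=\bp_k(\pi_0/\bp_0+\sum_{n<k}t_n)$ and exchanging sums gives
\begin{equation}\label{eq:decomp}
L(\pi)=-\sum_nt_nD(n),\qquad U_i(\pi)-\bU_i=-\sum_nt_nC_i(n).
\end{equation}
The exchange is valid because only finitely many $t_n$ are negative, so $\sum_{n<k}|t_n|$ exceeds $\pi_k/\bp_k$ by at most a constant.

\emph{Step 2: sufficiency.} Assume~\eqref{eq:crit}, and let $\kappa_i=\min_{n<\bx}I_i(n)>0$. Then $I_i(n)\le\kappa_i$ whenever $n+1>\bx$. Hence
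\begin{equation}\label{eq:terms}
t_n\big(D(n)-\kappa_iC_i(n)\big)\le0\qquad\text{for all }n .
\end{equation}
Summing over $n$ gives $\kappa_i(U_i(\pi)-\bU_i)\le L(\pi)$. So $\bx$ maximizes both $U_\lo$ and $U_\hi$ over $\SM$. Now let $\pi\in\SM$ be a non-threshold mechanism.

Suppose $\bx\le m^*$. Choose $x\in[\bx,m^*]$ with $U_\hi(x)=\max\{U_\hi(\pi),U_\hi(m^*)\}$, and take $y$ from Lemma~\ref{lem:match}. Either $x=m^*$, or $U_\hi(y)>U_\hi(\pi)=U_\hi(x)$ and so $y<x$. In both cases $W_\lo(x)\ge W_\lo(y)>W_\lo(\pi)$. Thus the obedient threshold $x$ dominates $\pi$.

Suppose $\bx>m^*$. By Lemma~\ref{lem:red}, $W_i(\bx)\ge W_i(\pi)$ for both $i$, and it remains to exclude equality for both. In that event the same lemma gives $L(\pi)=0$ and $U_i(\pi)=\bU_i$, so every term in~\eqref{eq:terms} vanishes. Whenever $t_n\ne0$, we then have $I_i(n)=\kappa_i$ for both $i$, and in particular $D(n)>0$. Since $\pi\ne\bp$ and $\sum_nt_nD(n)=0$, there are $j,k$ with $t_j<0<t_k$. They satisfy $j<\bx<k+1$ and $j\ne k$, so $j<k$. Both indices tie on this pair, contrary to~\eqref{eq:crit}.

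\emph{Step 3: necessity.} Assume the threshold property. Every obedient threshold is at least $\bx$. So $\bx$ maximizes $U_\hi$ over $\SM$, and it maximizes $W_\lo$ if $\bx>m^*$. By Lemmas~\ref{lem:thr} and~\ref{lem:red}, it maximizes $U_\lo$ in either case.

Take $j<k$ with $j<\bx<k+1$. If $D(k)\le0$, then~\eqref{eq:crit} follows from~\eqref{eq:Dpos}. Otherwise define
\[
\pi_n\ \propto\ \bp_n\Big(1-\varepsilon\ind\{n>j\}+\varepsilon\frac{D(j)}{D(k)}\ind\{n>k\}\Big).
\]
This lowers $\bar p_j>0$, raises $\bar p_k<1$ and changes no other joining probability. For small $\varepsilon>0$ it is therefore a non-threshold admission policy. By~\eqref{eq:decomp},
\[
L(\pi)=0,\qquad U_i(\pi)-\bU_i=|t_j|\,D(j)\Big(\frac1{I_i(j)}-\frac1{I_i(k)}\Big).
\]
Since $W_\lo(\bx)>0$, the policy $\pi$ is obedient for small $\varepsilon$. Hence $I_i(j)\ge I_i(k)$ for both $i$. If both were equalities, $\pi$ would have the same welfare as $\bx$. No obedient threshold could then dominate $\pi$, because every $x>\bx$ has a smaller $W_\hi$. This proves~\eqref{eq:crit}.

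\emph{Step 4: the frontier.} Under the threshold property, a mechanism is efficient exactly when it is an obedient threshold that no obedient threshold dominates. By Lemma~\ref{lem:thr}, these are the thresholds in $[\bx,\max\{\bx,m^*\}]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hom}]
Here $W_\hi=0$ and $\bx>0$, and $\hat I>0$ by Lemma~\ref{lem:thr}. For any $\pi\in\AP$ the sequence $\pi_n/\lambda^n$ is non-increasing. So $\pi$ is a mixture of integer thresholds, possibly including $\infty$.

Suppose $\hat I(j)\le\hat I(k)$ for a pair as in the statement. The mixture of $\pi^j$ and $\pi^k$ with $L=0$ is not a threshold. It has $U_\lo\ge\bU_\lo$, hence $W_\lo\ge W_\lo(\bx)>0$, so it is obedient. Lemma~\ref{lem:red} forces $\bx>m^*$. Then no obedient threshold dominates this mixture, and the threshold property fails.

Conversely, assume the condition. If $\bx\le m^*$, the obedient threshold $m^*$ dominates every non-threshold policy. Let $\bx>m^*$ and $\kappa=\min_{j<\bx}\hat I(j)$. If $j<\bx<j+1$, then $\hat I(j)=\hat I(j+1)$, because $\bp$ is a mixture of these two thresholds. It follows that
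\[
\kappa\big(U_\lo(n)-\bU_\lo\big)\le L(n)\qquad\text{for every integer }n .
\]
If $\pi^\infty\in\AP$, the inequality holds strictly at $n=\infty$, where $L=0$. Taking mixtures, $\bx$ maximizes $U_\lo$ over $\SM$, and so it maximizes $W_\lo$ by Lemma~\ref{lem:red}. By the same lemma, a non-threshold maximizer has $L=0$ and mixes only thresholds at which the displayed inequality is tight. These must include some $j<\bx<k$ with $k\ge j+2$. Then $\hat I(j)=\hat I(k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Sufficiency.} Under~\eqref{eq:A}, the threshold of Lemma~\ref{lem:match} is obedient whenever $\pi$ is, and it dominates $\pi$. Sufficiency of~\eqref{eq:B} is the case $s=1$, $\gamma=0$ of Theorem~\ref{thm:ext}, whose proof does not use the present theorem. Both arguments allow $a=0$.

\emph{Necessity.} Suppose $a>0$ and $m<\bx<m+1$. The threshold property implies $I_i(m)\ge I_i(m+1)$ by Theorem~\ref{thm:exact}. Let $G$ be geometric, with $\Prob(G=j)=(1-a)a^j$ for $j\ge0$. For $n\ge m$, the law of $N$ given $N>n$ under $\bp$ is that of $n+1+G$. Since $v(n)-\lambda v(n+1)=h(n)$, we obtain
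\begin{equation}\label{eq:nec}
\frac{h(m)}{\bU_i-\E[u_i(m+1+G)]}\ \ge\ \frac{h(m+1)}{\bU_i-\E[u_i(m+2+G)]} .
\end{equation}

For part~1, fix $m\ge0$ and choose the additive constant in $u$ so that $v(m)>0>v(m+1)$. Then $u$ satisfies Assumption~\ref{as}, and $m<\bx<m+1$. Take $u_\hi(n)=\ind\{n=0\}-\varepsilon n$. As $\varepsilon\downarrow0$, both denominators in~\eqref{eq:nec} for $i=\hi$ tend to $\bp_0>0$. Hence $h(m)\ge h(m+1)$, which is~\eqref{eq:A}.

For part~2, fix $m\ge0$ and choose the constant so that $u(m)=-u(m+1)=d(m)/2$. Hold $\lambda$ fixed and let $a\downarrow0$. By the growth hypothesis, Assumption~\ref{as} holds for small $a$, and dominated convergence applies. We get $\bx\to m+1/(1+\lambda)$ and $h(n)\to u(n)-\lambda u(n+1)$. Further, $\bp$ tends to the distribution $\pi^\circ$ with weights $\lambda^n$ for $n\le m$ and $\lambda^{m+1}/(1+\lambda)$ at $m+1$.

Let $\Delta_i=\E_{\pi^\circ}[u_i(N)]-u_i(m+1)>0$. The denominators in~\eqref{eq:nec} tend to $\Delta_i$ and $\Delta_i+d_i(m+1)$. Cross-multiplying gives
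\begin{equation}\label{eq:nec2}
2\Delta_i\big(\lambda d(m+1)-d(m)\big)\le(1+\lambda)\,d(m)\,d_i(m+1)\qquad\text{for every }\lambda>0 .
\end{equation}
As $\lambda\to\infty$, we have $2\Delta_i\to d_i(m)$. Dividing~\eqref{eq:nec2} by $\lambda$ and taking $i=\hi$ gives
\[
d_\hi(m)\,d(m+1)\le d(m)\,d_\hi(m+1).
\]
For $m\ge1$ we have the finer expansion
\[
2\Delta_\lo=d(m)+\frac{d(m)+d(m-1)}{\lambda}+O(\lambda^{-2}).
\]
Insert it in~\eqref{eq:nec2} with $i=\lo$. The terms of order $\lambda$ cancel, and the constant terms give $d(m-1)\,d(m+1)\le d(m)^2$. These two inequalities are~\eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lc}]
Fix a type $i$ and an integer $j<\bx$. Let $\kappa=I_i(j)>0$ and $g(n)=\kappa(u_i(n)-\bU_i)-\ell(n)$. Then
\[
\sum_{n>k}\bp_ng(n)=D(k)-\kappa C_i(k),
\]
which vanishes at $k=j$. For $n\ge1$,
\[
\frac{g(n)}{c_\lo(n)}=\frac{(1-\lambda)u(0)+\kappa\E_{\bp}[c_i(N)]}{c_\lo(n)}+\lambda-\frac{c_\lo(n-1)}{c_\lo(n)}-\kappa\frac{c_i(n)}{c_\lo(n)} .
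\]
The first term is strictly decreasing in $n$, and the others are non-increasing. Let $k>j$. If $g(k+1)<0$, then $g(n)<0$ for all $n>k$. Otherwise $g(n)>0$ for $j<n\le k$. In both cases $\sum_{n>k}\bp_ng(n)<0$, that is, $I_i(k)<I_i(j)$. Theorem~\ref{thm:exact} applies.
\end{proof}

The next proof uses the following identity. For $\kappa\in(a,\lambda)$ and $\alpha=(\kappa-a)/b\in(0,1)$, the definitions of $L$ and $W_\lo$ give
\begin{equation}\label{eq:kappa}
\E_\pi[\kappa u(N)-u(N-1)]=\alpha L(\pi)-(1-\alpha)W_\lo(\pi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
We build the utility from a dual certificate for $\pi^S$. Fix $\kappa\in(a,\min\{1,\lambda\})$. Let $\beta_n=\lambda$ for $n\in S$ and $\beta_n=a$ otherwise. Put $z_{-1}=0$ and $z_0=1$. For $n\ge1$, put $z_n=\varepsilon$ if $n\in S$ and $z_n=-\varepsilon$ otherwise. Given $\varepsilon\ge0$ and a real number $w$, define $u$ by $u(-1)=0$ and
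\begin{equation}\label{eq:rec}
\kappa u(n)-u(n-1)+w=\beta_nz_n-z_{n-1}\qquad(n\ge0).
\end{equation}

First let $\varepsilon=0$. The tail of $\pi^S$ is geometric with ratio $a<\kappa$, so $\Theta=\E_{\pi^S}[\kappa^{-N}\mid N\notin S]$ is finite. Also $\Theta>1$. Put $\eta=(\lambda-\kappa)/(\Theta-\kappa)>0$. Substitution shows that~\eqref{eq:rec} is solved by
\[
w^0=(1-\kappa)\eta\Theta>0,\qquad u^0(n)=\eta(\Theta-\kappa^{-n})+\ind\{n=0\}.
\]
Since $0\in S$, we have $\sum_{n\notin S}\pi^S_nu^0(n)=0$.

In general the solution of~\eqref{eq:rec} has the form $u=u^0+\varepsilon f_1-(w-w^0)f_2$, where $f_2(n)=\sum_{j=1}^{n+1}\kappa^{-j}$ and $|f_1|\le(\lambda+1)f_2$. Choose $w$ so that $\sum_{n\notin S}\pi^S_nu(n)=0$, that is, $L(\pi^S)=0$. Then $|w-w^0|\le(\lambda+1)\varepsilon$. Hence $u(n)-u^0(n)=O(\varepsilon\kappa^{-n})$ uniformly in $n$, whereas
\[
u^0(n)-u^0(n+1)\ge\eta(\kappa^{-1}-1)\kappa^{-n}.
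\]
For small $\varepsilon>0$, therefore, $w>0$ and $u$ satisfies Assumption~\ref{as}. Set $u_\lo=u_\hi=u$.

Multiply~\eqref{eq:rec} by $\pi_n$, sum over $n$ and use~\eqref{eq:kappa}. For every $\pi\in\AP$,
\[
w+\alpha L(\pi)-(1-\alpha)W_\lo(\pi)=\sum_nz_n(\beta_n\pi_n-\pi_{n+1}).
\]
Every term on the right is non-negative, and they all vanish exactly when $\pi=\pi^S$. So $W_\lo(\pi^S)=w/(1-\alpha)>0$, and $\pi^S$ is obedient. Every other $\pi\in\SM$ satisfies
\[
bU_\lo(\pi)\le W_\lo(\pi)<W_\lo(\pi^S)=bU_\lo(\pi^S).
\]
Since $W_\hi=aU_\lo$, both types are strictly better off under $\pi^S$.
\end{proof}

\section{Proofs from Section~\ref{sec:compare}}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
Let $Z(\infty)=\lim_{x\to\infty}Z(x)\in(0,\infty]$. By~\eqref{eq:ZA}, the claimed value is $Z(1)/Z(\infty)$. The threshold $\mfi$ is obedient, $A(\mfi)\ge A(m^*)$ and $m^*\ge1$. Hence
\[
W_\lo(\mfi)\ge\frac{Z(m^*)}{Z(\mfi)}\,W_\lo(m^*)\ge\frac{Z(1)}{Z(\infty)}\,W_\lo(m^*).
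\]
As $m^*$ maximizes $W_\lo$ over $\AP$, this proves the lower bound.

For the upper bound, fix an integer $m\ge1$. Choose an integer $r\ge1$ with $4a^{1-m}(a/\lambda)^r<1-a$. For an integer $K>m$ and a number $M>2$, put $Q=2a^{1-K}\lambda^{-r}$. Take a strictly decreasing $u$ with
\[
u(0)=M,\qquad u(n)\in[1,2]\ \text{ for }1\le n<K+r,\qquad u(n)\in[-2Q,-Q]\ \text{ for }n\ge K+r .
\]
Let $S=\{0\}\cup\{K,\dots,K+r-1\}$. Then
\[
L(\pi^S)\le\frac{b\pi^S_1}{1-a}\big(2-Qa^{K-1}\lambda^r\big)=0,\qquad W_\lo(\pi^S)\ge bM\pi^S_0,
\]
so $\pi^S$ is obedient.

On the other hand, $v(m)\ge1-2Qa^{K+r-m}/(1-a)>0$ by the choice of $r$. So $\bx>m$, and every obedient threshold has $W_\lo\le b(M/Z(m)+2)$. Letting $M\to\infty$ shows that the infimum is at most $1/(\pi^S_0Z(m))$. As $K\to\infty$ with $r$ fixed, $1/\pi^S_0\to1+\lambda/(1-a)=Z(1)$. Finally, let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bench}]
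If $m^*=\mfi$, apply Proposition~\ref{prop:ap}. Otherwise $m^*\le\max\{\bx,m^*\}<\mfi$, and Lemma~\ref{lem:thr} gives the domination.

For part~2, fix $c\in(0,1-a)$ and $\kappa\in(1,\lambda)$. For $n\ge0$, let
\[
u(n)=1-c(n+1),\qquad u_\hi(n)=\kappa u(n)-u(n-1),
\]
where $u(-1)=0$ as always. Then $d_\hi(0)=\kappa c+u(0)$, and $d_\hi(n)=(\kappa-1)c$ for $n\ge1$. So $u_\hi$ is convex and strictly decreasing. By~\eqref{eq:kappa},
\[
W_\hi(\pi)/a+(1-\alpha)W_\lo(\pi)=\alpha L(\pi)\le0\qquad\text{on }\SM .
\]
Every obedient mechanism with $L=0$ therefore maximizes a positive combination of the two welfares, and is efficient within $\SM$.

Under no information, the equilibrium joining probability $p\in(0,1)$ solves $a+bp=1-c$. This makes $U_\lo=W_\lo=L=0$, so the mechanism is efficient within $\SM$. It is not a threshold, so it is not efficient within $\AP$.
\end{proof}

\section{Proofs from Section~\ref{sec:fb}}

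\begin{proof}[Proof of Theorem~\ref{thm:fb}]
By Proposition~\ref{prop:ap}, $W(\cdot,\theta)$ attains its maximum over $\AP$ at a threshold in $[0,m^*]$. Parts~1 and~2 now follow from that proposition and Lemma~\ref{lem:thr}.

For part~3, note that $\theta^*\in(0,1)$. The set of welfare pairs over $\AP$ is convex. Along its efficient frontier $x\in[0,m^*]$, the quantity $W(x,\theta)$ is therefore a concave function of the strictly increasing quantity $W_\lo(x)$. Thresholds in $[m-1,m]$ are mixtures of the two endpoints. So this function is affine there, and its slope has the sign of $\theta-\theta^*$.

If $\theta\ge\theta^*$, some maximizer lies in $[m,m^*]$, and it is obedient. Let $\theta<\theta^*$. Every maximizer is then Pareto-efficient: this is automatic for $\theta>0$, and for $\theta=0$ the only maximizer is the threshold $0$. So every maximizer is a threshold $x\le m-1<\bx$, and none is obedient.
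\end{proof}

\section{Proofs from Section~\ref{sec:ext}}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $R(n)=\mu_nu(n-1)$ and $r(n)=R(n+1)-R(n)$. The balance equations show that $R$ is integrable under every admission policy, and that
\begin{equation}\label{eq:R}
W_\lo(\pi)=\E_\pi[R(N)]-aU_\lo(\pi),\qquad L(\pi)=\lambda U_\lo(\pi)-\E_\pi[R(N)].
\end{equation}

\emph{Step 1: properties common to both cases.} For $n<s$ we have $r(n)=u(0)/s>0$. We claim that
\begin{equation}\label{eq:common}
\frac{r(n)}{d(n)}\text{ is negative and non-increasing on }n\ge s,\qquad
\frac{d_\hi(n)}{d(n)}\text{ is non-decreasing on }n\ge s-1 .
\end{equation}
In case~1, $r(n)=-d(n-1)$ for $n\ge s$, so~\eqref{eq:common} is the hypothesis. In case~2, a user who joins in waiting position $j=n-s+1\ge0$ is served with probability
\[
\prod_{l=1}^{j}\frac{1+(l-1)\gamma}{1+l\gamma}=\frac1{\mu_{n+1}} .
\]
Her expected wait is her abandonment probability divided by $\gamma$, which is $j/\mu_{n+1}$. So $u_i(n)=(V_i-w_ij)/\mu_{n+1}$. This gives $r(n)=-w_\lo$ for $n\ge s$, and $d_i(n)=(\gamma V_i+w_i)/(\mu_{n+1}\mu_{n+2})$ for $n\ge s-1$. Again~\eqref{eq:common} holds.

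\emph{Step 2: matching the utility of joining.} Let $\pi\in\SM$ be a non-threshold mechanism. It lies above $\pi^0$ in the likelihood-ratio order, so $U_\lo(0)\ge U_\lo(\pi)$.

We also have $\lim_{x\to\infty}U_\lo(x)<U_\lo(\pi)$. If the always-join queue has no steady state, the limit is $\inf_nu(n)$. Otherwise, by monotone convergence, it is the mean of $u$ under that steady state, which lies strictly above $\pi$ in the likelihood-ratio order. As in Lemma~\ref{lem:thr}, $U_\lo(x)$ is continuous. So some finite $x$ has $U_\lo(x)=U_\lo(\pi)$.

Let $\delta_n=\pi^x_n-\pi_n$ and $F(n)=\sum_{j>n}\delta_j$. If $f$ is eventually monotone and integrable under both distributions, then
\[
\E_{\pi^x}[f(N)]-\E_\pi[f(N)]=\sum_n\big(f(n+1)-f(n)\big)F(n).
\]
In particular,
\begin{equation}\label{eq:zero}
\sum_nd(n)F(n)=0 .
\end{equation}

\emph{Step 3: the signs of $F$.} Let $m=\lfloor x\rfloor$. The balance equations give $\mu_{n+1}\delta_{n+1}\ge\lambda\delta_n$ for $n<m$, and $\mu_{n+1}\delta_{n+1}\le a\delta_n$ for $n>m$. So $\delta$ consists of three consecutive blocks, possibly empty: a negative block within $\{0,\dots,m\}$, a non-negative block, and a non-positive block beyond $m$.

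The function $F$ is positive on the first block, non-increasing on the second and non-positive on the third. Hence there is a $k$ with $F(n)>0$ for $n<k$ and $F(n)\le0$ for $n\ge k$. By~\eqref{eq:zero}, $k$ is finite.

Suppose $k\le s-1$. Then~\eqref{eq:zero} forces $F(n)=0$ for all $n\ge s-1$. We claim that $F\ge0$ everywhere. This is immediate if $s=1$. If $s\ge2$, then $a>0$. A negative value of $F$ requires a negative $\delta_n$ in the third block, after which all $\delta_n$ are negative. Then $F$ would be negative for all large $n$, a contradiction.

Since $\pi\ne\pi^x$, this argument also rules out $k=0$. Whatever the value of $k$, setting $K=\max\{k,s\}$ gives
\[
F(0)>0,\qquad F(n)\ge0\ \text{ for }n<K,\qquad F(n)\le0\ \text{ for }n\ge K .
\]

\emph{Step 4: domination.} By~\eqref{eq:common}, the sequence $r(n)-d(n)r(K)/d(K)$ is positive for $n<s$, non-negative for $n<K$ and non-positive for $n\ge K$. Multiplying by $F(n)$, summing and using~\eqref{eq:zero} gives $\sum_nr(n)F(n)>0$. By~\eqref{eq:R}, $W_\lo(x)>W_\lo(\pi)\ge0$ and $L(x)<L(\pi)\le0$.

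Similarly, $d_\hi(n)-d(n)d_\hi(K)/d(K)$ is non-positive for $n<K$ and non-negative for $n\ge K$. Hence $\sum_nd_\hi(n)F(n)\le0$, that is, $U_\hi(x)\ge U_\hi(\pi)$. So $x$ is an obedient threshold that dominates $\pi$.
\end{proof}

\end{document}
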